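# Dynkin games with asymmetric information: an unconditional martingale characterisation and the exact order conditions for a value

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis, Palczewski and Smith characterised the saddle points of zero-sum Dynkin games with arbitrary private filtrations by martingale conditions. Their theorem needs ordered càdlàg payoffs, and it says nothing when there is no saddle point. We remove both restrictions. For arbitrary payoffs with one-sided limits we give two martingale systems that always have solutions. They determine the upper and lower values, and the game has a value exactly when they have a common solution. We then determine all pointwise constraints on the payoff differences that guarantee a value under every information structure. For continuous payoffs there are exactly five maximal ones, and for càdlàg payoffs exactly three.

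## 1. Setting and previous results

Let $(\Omega,\mathcal F,\mathbb P)$ be complete, let $T\in(0,\infty)$, and let $\mathbb F^1,\mathbb F^2$ be arbitrary filtrations. All filtrations satisfy the usual conditions. Relations between processes hold up to evanescence.

Let $\mathcal M$ be the space of measurable processes with $\|X\|=\mathbb E\sup_t|X_t|<\infty$. Let $\mathcal L\subset\mathcal M$ consist of those whose paths have left and right limits.

Given $f,g,h\in\mathcal M$, not necessarily adapted, the minimiser stops at $s$, the maximiser stops at $t$, and the payment is
$$p(s,t)=f_s1_{\{s<t\}}+g_t1_{\{t<s\}}+h_t1_{\{s=t\}}.$$
An *ordinary strategy* (randomised stopping time) for a filtration is a random probability measure $\mu$ on $[0,T]$ such that $\mu([0,t])$ is adapted. The minimiser uses $\mathbb F^1$ and the maximiser uses $\mathbb F^2$. Their strategy sets are $\mathcal A_1$ and $\mathcal A_2$. Put
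$$J(\xi,\zeta)=\mathbb E\iint p\,d\xi\,d\zeta,\qquad \overline V=\inf_{\mathcal A_1}\sup_{\mathcal A_2}J,\qquad \underline V=\sup_{\mathcal A_2}\inf_{\mathcal A_1}J,$$
$$X_\zeta(s)=\int p(s,t)\,\zeta(dt),\qquad Y_\xi(t)=\int p(s,t)\,\xi(ds).$$
Throughout, "supermartingale" means optional strong supermartingale of class (D), and likewise for "submartingale".

**Characterisation.** The main result of De Angelis, Palczewski and Smith [DPS, §§3–4] can be stated as follows. Suppose $f,g,h$ are càdlàg and $f\ge h\ge g$. Then $(\xi,\zeta)\in\mathcal A_1\times\mathcal A_2$ is a saddle point if and only if there are an $\mathbb F^1$-submartingale $U$ and an $\mathbb F^2$-supermartingale $W$ with
$$U\le{}^{o,1}X_\zeta,\qquad W\ge{}^{o,2}Y_\xi,\qquad \mathbb EU_0=\mathbb EW_0.\tag{1}$$
Here ${}^{o,i}$ is the $\mathbb F^i$-optional projection, and $U,W$ are their processes $M^0,N^0$. Moreover, each player stops only where her inequality is an equality, and her process is a martingale until she stops. Their sufficiency proof does not use the ordering, but their necessity proof does.

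**Existence.** The best general result is due to De Angelis, Merkulov and Palczewski [DMP]. It assumes $f\ge h\ge g$. It also assumes that each of $f,g$ is a regular process plus a piecewise constant process of integrable variation with no jump at $T$. (Regular means càdlàg with ${}^p(\Delta X)=0$, in a filtration containing both $\mathbb F^i$.) The value then exists if the piecewise constant part of $f$ decreases or that of $g$ increases. A saddle point exists if both hold. Examples in [DMP, §6] show that neither the ordering nor the jump condition can simply be deleted. See [DHP] for a recent account of the field.

With *symmetric* information, Touzi and Vieille [TV] obtained a value for semimartingales continuous at $T$ under the single inequality $h\le f$. Laraki and Solan [LS] obtained one for right-continuous payoffs with no ordering.

## 2. New results

### Split strategies

We allow stopping just before and just after a time. Let
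$$\hat I=\{t^-:0<t\le T\}\cup\{t^0:0\le t\le T\}\cup\{t^+:0\le t<T\},$$
ordered first by time and then by $t^-<t^0<t^+$. Measures and processes on $\hat I$ are triples of measures and processes on $[0,T]$.

A *split strategy* is a random probability measure $\mu=(\mu^-,\mu^0,\mu^+)$ on $\hat I$ such that

- $\mu^-$ and $\mu^+$ are purely atomic;
- $\mu^-([0,t])$ is predictable, and $\mu^0([0,t])$ and $\mu^+([0,t])$ are adapted.

The players' sets of split strategies are $\hat{\mathcal A}_1,\hat{\mathcal A}_2$. Ordinary strategies are those with $\mu^\pm=0$.

For $Z=(Z^-,Z^0,Z^+)\in\mathcal M^3$ write
$$\langle Z,\mu\rangle=\mathbb E\int Z\,d\mu,\qquad \Pi Z=({}^pZ^-,{}^oZ^0,{}^oZ^+).$$
We write $\Pi^i$ when projecting on $\mathbb F^i$. For a process $X$ with one-sided limits, put
$$\hat X=(X_-,X,X_+),\qquad X^\flat=(X_-,X,X).$$

Let $f,g\in\mathcal L$ and $h\in\mathcal M$. Define two payoffs $p^\uparrow,p^\downarrow$ on $\hat I\times\hat I$. Both equal $\hat f(x)$ if $x<y$ and $\hat g(y)$ if $y<x$. On the diagonal they are:

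| $x=y$ | $t^-$ | $t^0$ | $t^+$ |
|---|---|---|---|
| $p^\uparrow$ | $f_{t-}$ | $h_t$ | $g_{t+}$ |
| $p^\downarrow$ | $g_{t-}$ | $h_t$ | $f_{t+}$ |

For $\bullet\in\{\uparrow,\downarrow\}$, define $J^\bullet$, $X^\bullet_\zeta$ and $Y^\bullet_\xi$ as before, with $p^\bullet$ in place of $p$.

A *solution of system* $(S^\bullet)$ consists of split strategies $\xi,\zeta$, an $\mathbb F^1$-submartingale $U$ and an $\mathbb F^2$-supermartingale $W$ such that
$$U^\flat\le\Pi^1X^\bullet_\zeta,\qquad W^\flat\ge\Pi^2Y^\bullet_\xi,\qquad \mathbb EU_0=\mathbb EW_0.$$
Let $K^U,K^W$ be the increasing processes in the Mertens decompositions, so that $U-K^U$ and $W+K^W$ are martingales.

### Statements

**Theorem 1.** Let $f,g\in\mathcal L$ and $h\in\mathcal M$ be arbitrary.

(a) Both systems have solutions. Every solution of $(S^\uparrow)$ has $\mathbb EU_0=\overline V$, and every solution of $(S^\downarrow)$ has $\mathbb EU_0=\underline V$. A pair $(\xi,\zeta)$ belongs to a solution of $(S^\bullet)$ if and only if it is a saddle point of $J^\bullet$.

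(b) The original game has a value if and only if the two systems have a common solution.

(c) Whenever the two inequalities in $(S^\bullet)$ hold,
$$\mathbb EW_0-\mathbb EU_0=\langle\Pi^1X^\bullet_\zeta-U^\flat,\xi\rangle+\langle (K^U)^\flat,\xi\rangle+\langle W^\flat-\Pi^2Y^\bullet_\xi,\zeta\rangle+\langle (K^W)^\flat,\zeta\rangle .\tag{2}$$
The four terms are nonnegative, so they all vanish for a solution. For any given $(\xi,\zeta)$, the minimum of (2) over such $U,W$ is $\sup J^\bullet(\xi,\cdot)-\inf J^\bullet(\cdot,\zeta)$.

(d) For ordinary $\xi,\zeta$, each system is equivalent to (1). Condition (1) characterises the saddle points of the original game even if $f,g,h$ are merely in $\mathcal M$.

Part (d) contains the characterisation of [DPS]. The vanishing of the terms in (2) gives its support and martingale properties.

Part (a) is new even for ordered càdlàg payoffs. For example, take $T=1$, $g=-1$, $f_t=h_t=1-t$ for $t<1$, and $f_1=h_1=1$. The value $0$ is not attained by the minimiser, so (1) has no solution. Both systems are solved with $\xi=\delta_{1^-}$ and $\zeta=\delta_{1^0}$.

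In the next theorem, ${}^p$ is the predictable projection on any fixed filtration $\mathbb F$ containing $\mathbb F^1$ and $\mathbb F^2$.

**Theorem 2.** Let $f,g,h\in\mathcal M$, with $f,g$ càdlàg. The game has a value if (L) and (R) hold.

**(L)** There are $\mathbb F^i$-predictable sets $P_i$ such that, on $(0,T]$,
$${}^p(f\vee h-f_-)\le0\ \text{ on }P_1,\qquad {}^p(g\wedge h-g_-)\ge0\ \text{ on }P_2,$$
$$(1-1_{P_1}-1_{P_2})(f_--g_-)\le0 .$$

**(R)** One of the following holds on $[0,T)$:

- (R1) $h\ge g$;
- (R2) $h\le f$;
- (R3) there are $\mathbb F^i$-optional sets $O_i$ with $O_1\subset\{h\le g\}$, $O_2\subset\{h\ge f\}$ and $\{f<g\}\subset O_1\cup O_2$.

In particular, the value exists in each of these cases:

1. $h\ge g$ and ${}^p(\Delta g)\ge0$. The maximiser then has an ordinary optimal strategy.
2. $h\le f$ and ${}^p(\Delta f)\le0$. The minimiser then has an ordinary optimal strategy.
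3. $f\le g\wedge h$.
4. $g\ge f\vee h$.
5. $f=g$.

Cases 1 and 2 contain the existence theorem of [DMP] and require no relation between $f$ and $g$. They carry the single inequality of [TV] over to arbitrary information.

The five cases are exhaustive in the following sense. In $\mathbb R^3$ with coordinates $(f,g,h)$, put
$$C_1=\{h\ge g\},\quad C_2=\{h\le f\},\quad C_3=\{f\le g\wedge h\},\quad C_4=\{g\ge f\vee h\},\quad C_5=\{f=g\}.$$
Let $C\subset\mathbb R^3$ be any set invariant under adding multiples of $\mathbf 1=(1,1,1)$. A *$C$-game* is a game with $(f_t,g_t,h_t)\in C$ for all $t$. Its probability space and filtrations are arbitrary.

**Theorem 3.**

(a) Every $C$-game with continuous payoffs has a value if and only if $C\subset C_k$ for some $k\in\{1,\dots,5\}$. The same holds for regular payoffs.

(b) Every $C$-game with càdlàg payoffs has a value if and only if $C\subset C_k$ for some $k\in\{3,4,5\}$.

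For instance, the tie-breaking rule $h=\lambda f+(1-\lambda)g$ guarantees a value for all continuous $f,g$ and all information structures exactly when $\lambda\in\{0,1\}$. Giving one player priority always works, but tossing a coin does not.

**Origin of the methods.** Split stopping goes back to Bismut [B] and El Karoui [EK]. Lemma 5 is a variant of known descriptions of the dual of $\mathcal L$ [DM, BC]. The use of a minimax theorem follows [TV, DMP]. The two payoffs $p^\uparrow,p^\downarrow$ correspond to the two orders of integration familiar from games with finitely additive strategies; see [FVZ]. Examples A and C below are in the spirit of [DMP, §6].

## 3. Quoted results

**(Q1)** We use the section and projection theorems [DM, Chs. IV, VI]. In particular, let $A$ be a bounded increasing càdlàg process and $X\in\mathcal M$. In $\mathbb E\int X\,dA$, one may replace $X$ by ${}^oX$ if $A$ is adapted, and by ${}^pX$ if $A$ is predictable. If $A$ is adapted, $A_0=0$, and $\mathbb E\int\Delta M\,dA=0$ for all bounded càdlàg martingales $M$, then $A$ is predictable.

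**(Q2)** Aggregation [DL]. Let $S(\theta)$ be a uniformly integrable family of $\mathcal G_\theta$-measurable variables, indexed by stopping times. Suppose $S(\theta)=S(\theta')$ on $\{\theta=\theta'\}$, and $\mathbb E[S(\theta')|\mathcal G_\theta]\le S(\theta)$ whenever $\theta\le\theta'$. Then there is a supermartingale $W$ with $W_\theta=S(\theta)$ for all $\theta$.

**(Q3)** Mertens decomposition [DM, App. I]. A supermartingale has one-sided limits. It equals $N-K$, where $N$ is a càdlàg martingale and $K$ is predictable, increasing and integrable, with $K_0=0$.

**(Q4)** Minimax theorem [F]. Let $\mathcal A$ be convex and let $\mathcal K$ be compact and convex in a Hausdorff topological vector space. If $\Phi:\mathcal A\times\mathcal K\to\mathbb R$ is affine in each variable and continuous in the second, then $\inf_{\mathcal A}\max_{\mathcal K}\Phi=\max_{\mathcal K}\inf_{\mathcal A}\Phi$.

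## 4. Two lemmas for one player

Fix a filtration $(\mathcal G_t)$, with strategy sets $\mathcal A\subset\hat{\mathcal A}$.

**Lemma 4.** Let $Z\in\mathcal M^3$.

(a) For every supermartingale $W=N-K$ and every $\mu\in\hat{\mathcal A}$,
$$\mathbb EW_0-\langle Z,\mu\rangle=\langle W^\flat-\Pi Z,\mu\rangle+\langle K^\flat,\mu\rangle .$$
Hence $\langle Z,\mu\rangle\le\mathbb EW_0$ if $W^\flat\ge\Pi Z$, or if $\mu$ is ordinary and $W\ge{}^oZ^0$.

(b) There is a supermartingale with $W^\flat\ge\Pi Z$ and $\mathbb EW_0=\sup_{\hat{\mathcal A}}\langle Z,\cdot\rangle$. There is also one with $W\ge{}^oZ^0$ and $\mathbb EW_0=\sup_{\mathcal A}\langle Z,\cdot\rangle$.

(c) If $X\in\mathcal L$ and $W\ge{}^oX$ is a supermartingale, then $W^\flat\ge\Pi\hat X$.

*Proof.* (a) By (Q1), $\langle Z,\mu\rangle=\langle\Pi Z,\mu\rangle$. Also $N^\flat=\Pi(N_T,N_T,N_T)$, so $\langle N^\flat,\mu\rangle=\mathbb EN_T=\mathbb EW_0$. Now use $N^\flat=W^\flat+K^\flat$.

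(b) For a stopping time $\theta\le T$, let $\hat{\mathcal A}(\theta)$ consist of the split strategies carried by $\{x\ge\theta^0\}$. Put
$$S(\theta)=\operatorname*{ess\,sup}_{\mu\in\hat{\mathcal A}(\theta)}\mathbb E\Big[\int Z\,d\mu\,\Big|\,\mathcal G_\theta\Big].$$
This family is uniformly integrable because $\sup_{\hat I}|Z|$ is integrable.

For $H\in\mathcal G_\theta$, the process $1_H1_{(\theta,T]}$ is predictable and $1_H1_{[\theta,T]}$ is optional. Therefore $\hat{\mathcal A}(\theta)$ is closed under the gluing $1_H\mu+1_{H^c}\mu'$. So $S(\theta)$ is an increasing limit along a sequence of strategies. Monotone convergence gives $\mathbb ES(0)=\sup_{\hat{\mathcal A}}\langle Z,\cdot\rangle$. It also gives the supermartingale inequality, since $\hat{\mathcal A}(\theta')\subset\hat{\mathcal A}(\theta)$ for $\theta\le\theta'$.

If $H=\{\theta=\theta'\}$ and $\mu\in\hat{\mathcal A}(\theta)$, then $1_H\mu+1_{H^c}\delta_{T^0}\in\hat{\mathcal A}(\theta')$. By symmetry, $S(\theta)=S(\theta')$ on $H$. Let $W$ be given by (Q2).

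Stopping at $\theta^0$ shows $W_\theta\ge{}^oZ^0_\theta$. Stopping at $\theta^+$ shows $W_\theta\ge{}^oZ^+_\theta$ on $\{\theta<T\}$. Now let $\rho$ be a predictable time with values in $(0,T]$, announced by $(\rho_n)$. Then $\delta_{\rho^-}\in\hat{\mathcal A}(\rho_n)$, so $W_{\rho_n}\ge\mathbb E[Z^-_\rho|\mathcal G_{\rho_n}]$. In the limit, $W_{\rho-}\ge{}^pZ^-_\rho$. The section theorems give $W^\flat\ge\Pi Z$.

The same construction with ordinary strategies proves the second assertion.

(c) With $\theta_n=(\theta+1/n)\wedge T$, we have $W_\theta\ge\mathbb E[W_{\theta_n}|\mathcal G_\theta]\ge\mathbb E[X_{\theta_n}|\mathcal G_\theta]$. On $\{\theta<T\}$ the right side tends to $\mathbb E[X_{\theta+}|\mathcal G_\theta]$.

With $\rho,\rho_n$ as above, $W_{\rho_n}\ge\mathbb E[X_{\rho_n}|\mathcal G_{\rho_n}]$. The right side tends in $L^1$ to $\mathbb E[X_{\rho-}|\mathcal G_{\rho-}]$. Apply the section theorems. ∎

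For $\mu\in\hat{\mathcal A}$, define $\ell_\mu\in\mathcal L^*$ by $\ell_\mu(X)=\langle\hat X,\mu\rangle$.

**Lemma 5.** The map $\mu\mapsto\ell_\mu$ is a bijection from $\hat{\mathcal A}$, modulo null sets, onto the weak* closure $\mathcal K$ of $\{\ell_\nu:\nu\in\mathcal A\}$. In the induced topology, $\hat{\mathcal A}$ is compact and $\mathcal A$ is dense.

*Proof.* The set $\mathcal K$ is convex, and it is compact by Alaoglu's theorem. Let $\mu\in\hat{\mathcal A}$ and $X\in\mathcal L$. The second part of Lemma 4(b), followed by (c) and (a), gives $\ell_\mu(X)\le\sup_{\nu\in\mathcal A}\ell_\nu(X)$. By Hahn–Banach separation, $\ell_\mu\in\mathcal K$.

Conversely, let $\ell\in\mathcal K$. It inherits three properties from ordinary strategies: it is positive, $\ell(\eta)=\mathbb E\eta$ for time-constant $\eta\in L^1$, and $\ell(X)=0$ whenever ${}^oX=0$.

*Step 1: construction of $\mu$.* For each random variable $\rho$ with values in $[0,T]$, there are $0\le B(\rho)\le B'(\rho)\le1$ such that
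$$\ell(\eta1_{[0,\rho)})=\mathbb E[\eta B(\rho)],\qquad \ell(\eta1_{[0,\rho]})=\mathbb E[\eta B'(\rho)]\qquad(\eta\in L^1).\tag{3}$$
We have $B(0)=0$ and $B'(T)=1$. Taking $\eta$ supported on the relevant event shows that $B'(\rho)\le B(\rho')$ on $\{\rho<\rho'\}$. In the same way, $B(\rho)=B(\rho')$ and $B'(\rho)=B'(\rho')$ on $\{\rho=\rho'\}$.

Put $A_t=\inf\{B'(q):q\in\mathbb Q\cap(t,T)\}$ for $t<T$, with $A_T=1$ and $A_{0-}=0$. Then $A$ is increasing and right-continuous, and
$$A_{\rho-}\le B(\rho)\le B'(\rho)\le A_\rho .$$
Exhaust the jumps of $A$ by random times $\rho_n$ with disjoint graphs. Define $\mu$ by giving label $0$ to the atomless part of $dA$ and placing the masses
$$B(\rho_n)-A_{\rho_n-},\qquad B'(\rho_n)-B(\rho_n),\qquad A_{\rho_n}-B'(\rho_n)$$
at $\rho_n^-,\rho_n^0,\rho_n^+$. For every $\rho$ we then have, almost surely,
$$\mu\{x<\rho^0\}=B(\rho),\qquad\mu\{x\le\rho^0\}=B'(\rho).\tag{4}$$
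Thus $\ell=\ell_\mu$ on the processes appearing in (3).

*Step 2: these processes span a dense subspace.* Given $X\in\mathcal L$ and $\varepsilon>0$, put $r_0=0$ and
$$r_{k+1}=\inf\{t>r_k:|X_t-X_{r_k+}|>\varepsilon\}\wedge T .$$
These times are measurable by completeness. They increase strictly until they reach $T$, because right limits exist. They reach $T$ in finitely many steps, because left limits exist.

Let $X^n$ equal $X_{r_k}$ at $r_k$ for $k\le n$, equal $X_{r_k+}$ on $(r_k,r_{k+1})$ for $k<n$, and vanish after $r_n$. Then $X^n$ lies in the span, and
$$\|X-X^n\|\le\varepsilon+\mathbb E\big[\sup_t|X_t|;\,r_n<T\big].$$
Hence $\ell=\ell_\mu$ on $\mathcal L$.

*Step 3: $\mu$ is a split strategy.* Let $\theta$ be a stopping time and $\mathbb E[\eta|\mathcal G_\theta]=0$. Then $\eta1_{[0,\theta)}$ and $\eta1_{[0,\theta]}$ have zero optional projection. By (3), $B(\theta)$ and $B'(\theta)$ are $\mathcal G_\theta$-measurable. So $A$ is adapted, the $\rho_n$ can be chosen to be stopping times, and all three components of $\mu$ are adapted.

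For a bounded càdlàg martingale $M$ we have ${}^o(M-M_T)=0$. Therefore
$$\ell(M)=\mathbb EM_T=\mathbb E\int M\,dA .$$
On the other hand, $\ell_\mu(M)=\mathbb E\int M\,dA-\mathbb E\int\Delta M\,d\mu^-$. By (Q1), $\mu^-$ is predictable.

Finally, for any split strategy $\mu$, the functional $\ell_\mu$ determines the left sides of (4). These determine the time marginal of $\mu$ and the splitting of each of its atoms. Since $\mu^\pm$ are purely atomic, they determine $\mu$. ∎

## 5. Proof of Theorem 1

The payoffs $p^\uparrow$ and $p^\downarrow$ agree when either argument has label $0$. So $J^\uparrow=J^\downarrow$ when either strategy is ordinary, and we then write $J$. Likewise, the $0$-components of $X^\bullet_\zeta$ and $Y^\bullet_\xi$ do not depend on $\bullet$. We denote them by $X_\zeta$ and $Y_\xi$.

Fix $y\in\hat I$. The function $s\mapsto p^\uparrow(s^0,y)$ has the one-sided limits $p^\uparrow(s^\pm,y)$. Only two cases need checking. For $y=t^-$ the left limit at $t$ is $f_{t-}$, and for $y=t^+$ the right limit at $t$ is $g_{t+}$. Both agree with the table. In the same way, $t\mapsto p^\downarrow(x,t^0)$ has the one-sided limits $p^\downarrow(x,t^\pm)$.

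By dominated convergence, for all split $\xi,\zeta$,
$$X_\zeta,Y_\xi\in\mathcal L,\qquad X^\uparrow_\zeta=\widehat{X_\zeta},\qquad Y^\downarrow_\xi=\widehat{Y_\xi}.\tag{5}$$
Thus $J^\uparrow$ is continuous in its first variable and $J^\downarrow$ is continuous in its second.

**(a)** For ordinary $\xi$, the map $J^\uparrow(\xi,\cdot)=J^\downarrow(\xi,\cdot)$ is continuous. We obtain
$$\overline V=\inf_{\mathcal A_1}\max_{\hat{\mathcal A}_2}J^\uparrow
=\max_{\hat{\mathcal A}_2}\inf_{\mathcal A_1}J^\uparrow
=\max_{\hat{\mathcal A}_2}\min_{\hat{\mathcal A}_1}J^\uparrow
\le\min_{\hat{\mathcal A}_1}\sup_{\hat{\mathcal A}_2}J^\uparrow
\le\inf_{\mathcal A_1}\max_{\hat{\mathcal A}_2}J^\uparrow .$$
The first and third equalities use continuity and Lemma 5. The second is (Q4). The minimum after the first inequality is attained because a supremum of continuous functions is lower semicontinuous.

All terms are therefore equal, and $J^\uparrow$ has a saddle point with value $\overline V$. Exchanging the players shows that $J^\downarrow$ has a saddle point with value $\underline V$.

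If $(\xi,\zeta)$ is a saddle point of $J^\bullet$, apply Lemma 4(b) to $Y^\bullet_\xi$ and to $-X^\bullet_\zeta$. This gives $W$ and $-U$ solving $(S^\bullet)$. Conversely, for any solution, Lemma 4(a) gives
$$J^\bullet(\xi,\zeta')\le\mathbb EW_0=\mathbb EU_0\le J^\bullet(\xi',\zeta)\qquad\text{for all split }\xi',\zeta'.\tag{6}$$
So $(\xi,\zeta)$ is a saddle point with value $\mathbb EU_0$.

**(b)** A common solution gives $\overline V=\mathbb EU_0=\underline V$.

Conversely, suppose $\overline V=\underline V$. Take $(\xi,W)$ from a solution of $(S^\uparrow)$ and $(\zeta,U)$ from a solution of $(S^\downarrow)$. Then $\mathbb EU_0=\mathbb EW_0$. Since $W\ge{}^{o,2}Y_\xi$, Lemma 4(c) and (5) give $W^\flat\ge\Pi^2Y^\downarrow_\xi$. Similarly, $U^\flat\le\Pi^1X^\uparrow_\zeta$. So $(\xi,\zeta,U,W)$ solves both systems.

**(c)** Apply Lemma 4(a) to $(W,Y^\bullet_\xi,\zeta)$ and to $(-U,-X^\bullet_\zeta,\xi)$, and add. The terms $J^\bullet(\xi,\zeta)$ cancel, leaving (2). The formula for the minimum follows from Lemma 4(a) and (b).

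**(d)** For ordinary $\xi,\zeta$, both versions of $X^\bullet_\zeta$ equal $\widehat{X_\zeta}$, and both versions of $Y^\bullet_\xi$ equal $\widehat{Y_\xi}$. Lemma 4(c) gives the equivalence with (1).

If only $f,g,h\in\mathcal M$, we still have $X_\zeta,Y_\xi\in\mathcal M$. The second part of Lemma 4(b) shows that a saddle point satisfies (1). Conversely, (1) and Lemma 4(a) give (6) for $J$ and ordinary $\xi',\zeta'$. ∎

We record a consequence of the proof of (a). For all split $\xi,\zeta$,
$$\overline V\ge\inf_{\mathcal A_1}J(\cdot,\zeta),\qquad \underline V\le\sup_{\mathcal A_2}J(\xi,\cdot).\tag{7}$$

## 6. Proof of Theorem 2

We construct maps $\xi\mapsto\xi'$ on $\hat{\mathcal A}_1$ and $\zeta\mapsto\zeta'$ on $\hat{\mathcal A}_2$ such that
$$J^\uparrow(\xi',\zeta)\le J^\downarrow(\xi,\zeta')\qquad\text{for all split }\xi,\zeta.\tag{8}$$
This suffices. Take $\zeta$ from a saddle point of $J^\uparrow$ and $\xi$ from a saddle point of $J^\downarrow$. The left side of (8) is then at least $\overline V$, and the right side is at most $\underline V$.

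**The maps.** Write $d=f-g$, and let
$$a^\epsilon_t=\xi\{t^\epsilon\},\quad b^\epsilon_t=\zeta\{t^\epsilon\},\quad \bar a_t=\xi\{x\ge t^0\},\quad \bar b_t=\zeta\{y\ge t^0\}.$$
The processes $a^-$ and $\bar a$ are $\mathbb F^1$-predictable. For $\bar a$ this follows from $\bar a_t=1-\xi^-([0,t])-(\xi^0+\xi^+)([0,t))$. Similarly, $b^-$ and $\bar b$ are $\mathbb F^2$-predictable.

On $[0,T)$ put
$$(\alpha,\beta)=\begin{cases}(-a^0,\ b^+)&\text{under (R1)},\\ (a^+,\ -b^0)&\text{under (R2)},\\ (1_{O_1}a^+,\ 1_{O_2}b^+)&\text{under (R3)}.\end{cases}$$
Obtain $\xi'$ from $\xi$ by moving the mass $1_{P_1}a^-_t$ from $t^-$ to $t^0$, and the signed mass $\alpha_t$ from $t^+$ to $t^0$. Obtain $\zeta'$ in the same way from $P_2$ and $\beta$. The masses stay nonnegative and the measurability requirements are preserved, so these are split strategies.

**The comparison.** Write $X=X^\uparrow_\zeta$ and $Y=Y^\downarrow_\xi$. Since $f_+=f$ and $g_+=g$, the definitions give
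$$\begin{aligned}
X^0-X^-&=-d_-b^-+(h-f_-)b^0+(f-f_-)(\bar b-b^0)\ \le\ -d_-b^-+(f\vee h-f_-)\bar b,\\
Y^0-Y^-&=d_-a^-+(h-g_-)a^0+(g-g_-)(\bar a-a^0)\ \ge\ d_-a^-+(g\wedge h-g_-)\bar a,\\
X^0-X^+&=(h-g)b^0+d\,b^+,\\
Y^0-Y^+&=(h-f)a^0-d\,a^+.
\end{aligned}$$
Also $J^\uparrow(\xi,\zeta)-J^\downarrow(\xi,\zeta)=\mathbb E\sum_t(d_-a^-b^--d\,a^+b^+)_t$. Therefore
$$J^\uparrow(\xi',\zeta)-J^\downarrow(\xi,\zeta')=\mathbb E\sum_{0<t\le T}L_t+\mathbb E\sum_{0\le t<T}R_t,$$
where the sums converge absolutely in $L^1$ and
$$\begin{aligned}
L&=d_-a^-b^-+1_{P_1}a^-(X^0-X^-)-1_{P_2}b^-(Y^0-Y^-),\\
R&=-d\,a^+b^++\alpha\,[(h-g)b^0+d\,b^+]-\beta\,[(h-f)a^0-d\,a^+].
\end{aligned}$$

**The term $L$.** The bounds above give
$$L\le(1-1_{P_1}-1_{P_2})\,d_-a^-b^-+1_{P_1}a^-\bar b\,(f\vee h-f_-)-1_{P_2}b^-\bar a\,(g\wedge h-g_-).$$
The first term is nonpositive by (L). The increasing processes $\sum_{s\le t}(1_{P_1}a^-\bar b)_s$ and $\sum_{s\le t}(1_{P_2}b^-\bar a)_s$ are bounded and $\mathbb F$-predictable. By (Q1), under the expectation we may replace the last two brackets by their predictable projections. Then (L) gives $\mathbb E\sum L_t\le0$.

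**The term $R$.** Under (R1), $R=-a^0(b^0+b^+)(h-g)\le0$. Under (R2), $R=b^0(a^0+a^+)(h-f)\le0$. Under (R3),
$$R=(1_{O_1}+1_{O_2}-1)\,d\,a^+b^++1_{O_1}a^+b^0(h-g)-1_{O_2}a^0b^+(h-f).$$
Here $d\ge0$ off $O_1\cup O_2$, while $f\le h\le g$ on $O_1\cap O_2$. So each term is nonpositive. This proves (8).

**The five cases.** In case 1, take $P_1$ empty, $P_2$ everything, and use (R1). Then $\zeta'$ is ordinary. Take $\zeta$ from a saddle point of $J^\uparrow$. By (8), $J(\xi,\zeta')\ge\overline V$ for every ordinary $\xi$, so $\zeta'$ is optimal. Case 2 is symmetric.

In cases 3–5, take $P_1,P_2$ empty and use (R3). Take $O_2$ to be everything in case 3 and $O_1$ to be everything in case 4. Take all remaining $O_i$ empty. ∎

## 7. Proof of Theorem 3

Sufficiency follows from cases 1–5 of Theorem 2. For necessity, let $\Gamma$ be the convex hull of $C$. It is also invariant under adding multiples of $\mathbf 1$.

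The examples below have a finite state space and payoffs of the form
$$(f_t,g_t,h_t)(\omega)=v(\omega)+\gamma_t(\omega)\mathbf 1,\qquad v(\omega)\in\Gamma .$$
Such a game can be turned into a $C$-game. Write $v(\omega)$ as a finite convex combination of points of $C$, and split $\omega$ accordingly into states that neither player can distinguish. This does not change $J$. The horizon can be rescaled freely.

In each example we bound $\overline V$ and $\underline V$ by (7).

### Example A

*If $\Gamma$ contains a point with $h>f\vee g$, and a point with $h<f\wedge g$ and $f\ne g$, there is a counterexample with payoffs constant in time.*

When payoffs and filtrations are constant in time, the reversal $t\mapsto T-t$ exchanges $f$ and $g$ and preserves $\overline V$ and $\underline V$. So we may assume the second point has $f<g$. After translation, the points are $(d_k,0,e_k)$, $k=1,2$, with
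$$e_1>d_1\vee0,\qquad e_2<d_2<0 .$$
State $k$ has these payoffs and probability $\pi_k>0$, where $\pi_1e_1+\pi_2d_2=0$. The maximiser knows the state. The minimiser knows nothing.

Let the maximiser stop at $0^0$ in state 1 and at $0^+$ in state 2. By stopping at $0$ the minimiser pays $\pi_1e_1+\pi_2d_2=0$. By stopping later she also pays $0$. So $\overline V\ge0$.

Choose $q\in(0,1)$ with $qe_1\ge d_1$ and $qe_2\le d_2$. Let the minimiser use $q\delta_{0^0}+(1-q)\delta_{0^+}$. In state $k$, the maximiser gets $qe_k$ by stopping at $0$ and $d_k$ by stopping later. So $\underline V\le\pi_1qe_1+\pi_2d_2<0$.

### Example B

*If $\Gamma$ contains a point with $f>g$ and a point with $f<h<g$, there is a counterexample with continuous payoffs.*

Translate the points to $v_1=(d_1,0,e_1)$ and $v_2=(d_2,0,e_2)$, with $d_1>0$ and $d_2<e_2<0$. Choose $w,w'>0$ such that
$$w(e_2-d_2)\ge d_1,\qquad w|e_2|\ge d_1,\qquad w'd_1/2=w|d_2| .$$

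Let $T=2$. The states are FF, FS, SF, SS, with probabilities proportional to the weights $1,w,w,w'$. The first letter is the minimiser's type and the second is the maximiser's. Before time 1 each player knows only her own type. At time 1 both learn the state.

The payoffs are $v_1$ in FF, and $v_2$ in FS and SF. In SS they are
$$v_1+(d_1/2-m)(t-1)^+\mathbf 1,\qquad m=\operatorname{median}(0,e_1,d_1).$$

In state SS we have $g_t\le d_1/2\le f_t$ for all $t$. Each player has a split time that secures $d_1/2$ in this state against every ordinary reply:

- The maximiser stops at $2^0$ if $e_1\ge0$, since then $h_2\ge d_1/2$. Otherwise she stops at $2^-$, since then $g_2=d_1/2$.
- The minimiser stops at $2^0$ if $e_1\le d_1$, since then $h_2\le d_1/2$. Otherwise she stops at $2^-$, since then $f_2=d_1/2$.

Give each player the following split strategy. Type F stops at $1^-$. Type S stops at $1^0$ if the opponent has type F, and otherwise uses the time just described.

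Consider an ordinary reply to this strategy. Its probability of stopping before time 1 depends only on the replying player's type. The table gives that type's weighted payoff, conditional on stopping before time 1 or not.

| Replying type | Stops before 1 | Stops at or after 1 |
|---|---|---|
| minimiser F | $d_1+wd_2$ | $\ge we_2\ge d_1+wd_2$ |
| minimiser S | $wd_2+w'd_1=-wd_2$ | $\ge w'd_1/2=-wd_2$ |
| maximiser F | $0$ | $\le d_1+we_2\le0$ |
| maximiser S | $0$ | $\le wd_2+w'd_1/2=0$ |

Summing over types gives $\overline V\ge d_1/(1+2w+w')>0\ge\underline V$.

### Example C

*If $\Gamma$ contains a point with $f>g$, there is a counterexample with càdlàg payoffs.*

Translate the point to $v=(d,0,e)$ with $d>0$. Put $\kappa=2d+|e|$ and $T=1$. The states FF, FS, SF are equally likely, and each player knows only her own type. The payoffs equal $v$ on $[0,1)$. At time 1 they equal $v$, $v+\kappa\mathbf 1$ and $v-\kappa\mathbf 1$, respectively.

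Give each player the strategy in which type F stops at $1^-$ and type S stops at $1^0$. With weight 1 on each state, ordinary replies give:

| Replying type | Stops before 1 | Stops at 1 |
|---|---|---|
| minimiser F | $2d$ | $e+\kappa\ge2d$ |
| minimiser S | $d$ | $0$ |
| maximiser F | $0$ | $d+e-\kappa\le0$ |
| maximiser S | $0$ | $d$ |

Hence $\overline V\ge2d/3>d/3\ge\underline V$.

### The examples cover all cases

Call a point *high* if $h>f\vee g$ and *low* if $h<f\wedge g$. Suppose $\Gamma$ contains a high point, a low point, and a point with $f\ne g$. Moving the low point slightly towards the last one, if necessary, gives a low point with $f\ne g$. So Example A applies.

Assume that $C$ lies in none of $C_3,C_4,C_5$. If $\Gamma\subset\{f\le g\}$, these three failures supply, in order, a low point, a high point and a point with $f\neq g$. Example A then gives a continuous counterexample. Otherwise $\Gamma$ contains a point with $f>g$, and Example C applies. This proves (b).

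For (a), assume in addition that $C$ lies in neither $C_1$ nor $C_2$. Only the case in which $\Gamma$ contains a point with $f>g$ remains. If $\Gamma$ also contains a point with $f<h<g$, Example B applies.

Suppose it contains no such point. Choose $u\in\Gamma$ with $h<g$ and $u'\in\Gamma$ with $h>f$. Then $h\le f$ at $u$. Equality is impossible, since $(1-\varepsilon)u+\varepsilon u'$ would then satisfy $f<h<g$ for small $\varepsilon>0$. So $u$ is low. By the same argument $u'$ is high, and Example A applies.

Continuous processes are regular, so the same counterexamples prove the statement for regular payoffs. ∎
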